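# Positive Ricci Curvature in Sasakian Geometry: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boyer, Galicki and Nakamaye deduced from the transverse Calabi–Yau theorem that a positive Sasakian structure on a compact manifold can be deformed to one of positive Ricci curvature. We prove their theorem from the maximum principle and standard linear analysis, quoting no existence theorem or estimate for the Monge–Ampère equation. The uniform estimate, usually a separate nonlinear argument, is reduced to a few lines about the heat kernel of a fixed metric. We also recover the application to the 5-manifolds $k\#(S^2\times S^3)$.

## Introduction

By Yau's solution of the Calabi Conjecture [Y], the Ricci form of a metric in a given Kähler class can be prescribed freely within $2\pi c_1$. In particular, Fano manifolds carry Kähler metrics of positive Ricci curvature. El Kacimi-Alaoui [ElK] developed a theory of transversally elliptic operators and used it to extend Yau's theorem to foliations, including the Reeb foliation $\mathcal F_\xi$ of a Sasakian manifold. A Sasakian structure is called *positive* when the basic class $c_1(\mathcal F_\xi)$ contains a positive basic $(1,1)$-form. From [ElK], Boyer, Galicki and Nakamaye [BGN] obtained the following.

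**Theorem A:** *If $\mathcal S=(\xi,\eta,\Phi,g)$ is a positive Sasakian structure on a compact manifold $M^{2n+1}$, then for every sufficiently small $a>0$ there is a Sasakian structure of positive Ricci curvature that is $a$-homologous to $\mathcal S$.*

Here *$a$-homologous* means that the transverse holomorphic structure is unchanged, $\xi'=\xi/a$ and $[d\eta']_B=a[d\eta]_B$. The factor $a$ appears in the proof in [BGN] and in the restatement [BG1, Theorem 1.4]. It cannot be omitted (Remark 2.8). No regularity of the foliation is assumed. The main application in [BGN] is

**Theorem B:** *For each $k\ge1$ the manifold $k\#(S^2\times S^3)$ carries a Sasakian structure of positive Ricci curvature. For $k\ge 3$ it carries a family of pairwise inequivalent such structures with $2(k-2)$ real parameters.*

The count given in [BGN] is $2(k-5)$ for $k>5$. Riemannian metrics of positive Ricci curvature on these manifolds go back to Sha and Yang [SY].

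The difficulty of Theorem A lies in the quoted existence theorem, and it is the proof of that theorem which we shorten. Its uniform estimate is usually obtained by Moser iteration, by pluripotential theory [Ko], or by the Alexandrov–Bakelman–Pucci inequality ([Bl], and [FZ] in the Sasakian case). We use none of these. The second order estimate, which is needed in any case, gives
$$-K\le\Delta\psi\le Ke^{K\psi},\qquad \psi=\varphi-\min\varphi,$$
for the potential $\varphi$ and the Laplacian of the *initial* metric. Lemma 2.1 bounds such a $\psi$ by applying one positive kernel at two points. We also need neither the Evans–Krylov theorem nor transverse Hodge theory.

Deriving the uniform estimate from the second order one goes back to [Y]. The closest earlier work is that of Weinkove [We] and Tosatti–Weinkove [TW, §3]. The latter prove the same implication by Moser iteration on an exponential of $\varphi$, a volume bound for a sublevel set, and a Green's function estimate. Our contribution is the proof of Lemma 2.1, which replaces all three steps. Guo, Song and Sturm [GSS] also evaluate a heat semigroup at a minimum of $\varphi$. They use the semigroup of the unknown metric and control it by means of Yau's theorem, so their argument presupposes existence. The recent flow proof of Chow and Liao [CL] treats $c_1=0$ and relies on Bamler's entropy estimates.

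The other ingredients are classical, and we write them out: the continuity method, the Chern–Lu inequality [Lu], and Calabi's third order estimate [Ca] in the form given by Phong, Sesum and Sturm [PSS]. For a self-contained treatment of the Aubin–Yau equation on foliations, see [Mar].

## 1. Some Transverse Preliminaries

We may assume that $M$ is connected. Near each point there are coordinates $(s,z^1,\dots,z^n)$ with $\xi=\partial/\partial s$, and basic forms are those pulled back from the $z$-space. The transverse Kähler form is $\omega=\frac12d\eta=i\hat h_{j\bar k}\,dz^j\wedge d\bar z^k$. Its Ricci form
$$\rho(\omega)=-i\partial\bar\partial\log\det(\hat h_{j\bar k})$$
represents $2\pi c_1(\mathcal F_\xi)$.

We use two standard local facts [BG2, Chapter 7]. First, every Sasakian metric satisfies
$$\mathrm{Ric}_g=\mathrm{Ric}^T-2g\ \text{ on }\ker\eta,\qquad \mathrm{Ric}_g(\xi,\cdot)=2n\eta. \tag{1.1}$$
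Second, let $a>0$ and let $\varphi$ be a smooth basic function with $\omega_\varphi=\omega+i\partial\bar\partial\varphi>0$. Then $a(\eta+i(\bar\partial-\partial)\varphi)$ is the contact form of a Sasakian structure $\mathcal S_{a,\varphi}$. This structure is $a$-homologous to $\mathcal S$ and has transverse Kähler form $a\omega_\varphi$.

Let $\Delta_\varphi=\frac12\operatorname{div}\operatorname{grad}$ for the metric of $\mathcal S_{1,\varphi}$, and put $\Delta=\Delta_0$. The local projections to the $z$-space are Riemannian submersions with geodesic fibres. Hence $\Delta_\varphi f=\operatorname{tr}_{\omega_\varphi}i\partial\bar\partial f$ for basic $f$.

From analysis we take the following textbook facts [GT, Gr].

* On a compact connected Riemannian manifold, $\Delta\psi=f$ has a $C^{2,1/2}$ solution for every $f\in C^{0,1/2}$ of mean zero. It is unique up to a constant and satisfies $\|\psi\|_{C^{2,1/2}}\le C(\|f\|_{C^{0,1/2}}+\|\psi\|_{C^0})$.
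* A $C^{2,1/2}$ solution of a smooth second order elliptic equation is smooth. This is linear Schauder theory applied to difference quotients.
* The heat kernel of a compact connected manifold is smooth and strictly positive at each positive time, and has total mass one.

**Lemma 1.2:** *If $f\in C^{0,1/2}$ is basic and has mean zero for the metric of $\mathcal S_{1,\varphi}$, then the solutions of $\Delta_\varphi\psi=f$ are basic.*

**Proof:** The Reeb flow acts by isometries and preserves $f$. It therefore preserves the unique solution of mean zero. ∎

The usual Kähler argument (see, for example, [CL, Appendix A]) now gives the $\partial\bar\partial$-lemma that we need.

**Lemma 1.3:** *Let $\alpha$ be a real basic $(1,1)$-form with $\alpha=d\beta$, where $\beta$ is basic. Then $\alpha=i\partial\bar\partial F$ for a smooth real basic function $F$.*

**Proof:** Basic forms of degree $2n+1$ vanish. So for each basic $(2n-1)$-form $\gamma$, Stokes' theorem gives
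$$\int_M\eta\wedge d\gamma=\int_Md\eta\wedge\gamma=0. \tag{1.4}$$
Taking $\gamma=\beta\wedge\omega^{n-1}$ shows that $\operatorname{tr}_\omega\alpha$ has mean zero. Thus $\operatorname{tr}_\omega\alpha=\Delta F$ with $F$ basic. The form $\sigma=\alpha-i\partial\bar\partial F$ is trace-free and equals $d\theta$ with $\theta$ basic. If $n=1$, then $\sigma=0$. If $n\ge2$, the eigenvalues $\sigma_j$ of $\sigma$ satisfy
$$n(n-1)\,\sigma^2\wedge\omega^{n-2}=-\Big(\sum_j\sigma_j^2\Big)\omega^n,$$
and (1.4) with $\gamma=\theta\wedge\sigma\wedge\omega^{n-2}$ gives $\sigma=0$. ∎

## 2. Positive Ricci Curvature

We begin with the lemma that supplies the uniform estimate. It holds on any compact connected Riemannian manifold.

**Lemma 2.1:** *Let $K\ge1$. If $\psi$ is smooth, $\min\psi=0$ and $-K\le\Delta\psi\le Ke^{K\psi}$, then $\max\psi$ is bounded in terms of $K$ and $(M,g)$ alone.*

**Proof:** Let $P_s=e^{s\Delta}$ and $\epsilon=1/(2K^2)$. Let $H$ be the ratio of the maximum to the minimum of the kernel of $P_\epsilon$ on $M\times M$. Put
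$$m=\max\psi,\qquad w=m-\psi,\qquad v=e^{-K\psi}.$$
Then $\Delta w\le K$ and $\Delta v\ge-Kv\Delta\psi\ge-K^2$. Let $x$ be a maximum point and $y$ a minimum point of $\psi$, so that $w(x)=0$ and $v(y)=1$. The identity $P_\epsilon f=f+\int_0^\epsilon P_s\Delta f\,ds$ gives
$$P_\epsilon w(x)\le1,\qquad P_\epsilon v(y)\ge\tfrac12 .$$
Since $w\ge0$, we have $P_\epsilon w(y)\le HP_\epsilon w(x)\le H$. Finally,
$$mv=wv+\psi e^{-K\psi}\le w+1.$$
Applying $P_\epsilon$ and evaluating at $y$ gives $m\le2(H+1)$. ∎

Now fix a real basic $(1,1)$-form $\rho$ representing $2\pi c_1(\mathcal F_\xi)$. By Lemma 1.3, $\rho(\omega)-\rho=i\partial\bar\partial F$ with $F$ basic. Fix $x_0\in M$. For $t\in[0,1]$ consider the equation for a basic function $\varphi$
$$\omega_\varphi^n=e^{tF+\varphi(x_0)}\omega^n,\qquad\omega_\varphi>0. \tag{2.2}$$
Every smooth solution satisfies
$$\rho(\omega_\varphi)=(1-t)\rho(\omega)+t\rho. \tag{2.3}$$
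In what follows, constants depend only on $\mathcal S$ and $F$.

**Proposition 2.4:** *Every smooth solution of (2.2) satisfies $C^{-1}\omega\le\omega_\varphi\le C\omega$ and $\|\varphi\|_{C^{2,1/2}}\le C$.*

**Proof:** Evaluating (2.2) at a maximum and at a minimum of $\varphi$ gives $|\varphi(x_0)|\le\max|F|$. In particular, $\omega_\varphi^n\le C\omega^n$.

We compute in the $z$-space. Let $h,\Gamma,\nabla,R$ denote the metric, Christoffel symbols, connection and curvature of $\omega_\varphi$. Hats denote the same objects for $\omega$. Set
$$u=h^{j\bar k}\hat h_{j\bar k}=n-\Delta_\varphi\varphi,\qquad T=\Gamma-\hat\Gamma,\qquad\psi=\varphi-\min\varphi .$$
Norms are taken with respect to $h$. Since $T$ is a tensor, $|T|^2$ is a global basic function, as is $u$.

*The metric.* At a given point choose holomorphic coordinates with $h_{j\bar k}=\delta_{jk}$, $dh_{j\bar k}=0$ and $\hat h_{j\bar k}=\lambda_j\delta_{jk}$. There $u=\sum\lambda_j$ and $T=-\hat\Gamma$. The coordinate formula for curvature gives
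$$\sum_p\partial_p\partial_{\bar p}h^{j\bar j}=R_{j\bar j},\qquad
\partial_p\partial_{\bar p}\hat h_{j\bar j}=-\hat R_{j\bar jp\bar p}+\sum_k\lambda_k|T^k_{pj}|^2 .$$
We have $|R_{j\bar j}|\le C\lambda_j$ by (2.3), and $|\hat R_{j\bar jp\bar p}|\le C\lambda_j\lambda_p$. With $Q=\sum_{j,k,p}\lambda_k|T^k_{pj}|^2$, it follows that
$$\Delta_\varphi u=\sum_j\lambda_jR_{j\bar j}-\sum_{j,p}\hat R_{j\bar jp\bar p}+Q\ \ge\ Q-Cu^2. \tag{2.5}$$
Also $\partial_pu=-\sum_j\lambda_jT^j_{pj}$, so $\sum_p|\partial_pu|^2\le uQ$ by Cauchy–Schwarz. This gives the Chern–Lu inequality $\Delta_\varphi\log u\ge-Cu$. For $A=C+1$ we obtain
$$\Delta_\varphi(\log u-A\psi)\ge u-An .$$
Thus $u\le An$ at a maximum point of $\log u-A\psi$. Since $\psi\ge0$, we have everywhere
$$u\le An\,e^{A\psi}. \tag{2.6}$$
The eigenvalues of $\omega_\varphi$ relative to $\omega$ are
$$\lambda_j^{-1}=\frac{\omega_\varphi^n}{\omega^n}\prod_{k\ne j}\lambda_k\le Cu^{n-1}. \tag{2.7}$$
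Consequently
$$-n\le\Delta\psi=\sum_j\lambda_j^{-1}-n\le Ce^{(n-1)A\psi}.$$
Lemma 2.1 now bounds $\psi$. As $\varphi(x_0)$ is bounded, so is $\varphi$. By (2.6) and (2.7), $C^{-1}\omega\le\omega_\varphi\le C\omega$.

*Its first derivatives.* With $R^k{}_{lj\bar q}=-\partial_{\bar q}\Gamma^k_{jl}$, we have $\nabla_{\bar q}T^k_{jl}=\hat R^k{}_{lj\bar q}-R^k{}_{lj\bar q}$. The second Bianchi identity gives
$$h^{p\bar q}\nabla_p\nabla_{\bar q}T^k_{jl}=h^{p\bar q}\nabla_p\hat R^k{}_{lj\bar q}-h^{k\bar m}\nabla_jR_{l\bar m}.$$
The tensor $\hat R$ and the Ricci form (2.3) are bounded, as are their $\hat\nabla$-derivatives. Since $\nabla-\hat\nabla=T$ and the two metrics are uniformly equivalent, the right side has norm at most $C(1+|T|)$.

The traced commutator $h^{p\bar q}[\nabla_p,\nabla_{\bar q}]$ acts on each index of $T$ by the Ricci tensor. So $h^{p\bar q}\nabla_{\bar q}\nabla_pT$ obeys a bound of the same form. Expanding $\Delta_\varphi|T|^2$ and discarding the two nonnegative gradient terms yields
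$$\Delta_\varphi|T|^2\ge-C(1+|T|^2).$$
On the other hand, (2.5) now gives $\Delta_\varphi u\ge C^{-1}|T|^2-C$. For a large constant $B$, therefore,
$$\Delta_\varphi(|T|^2+Bu)\ge|T|^2-C.$$
As $u$ is bounded, the maximum principle bounds $T$, and hence $\hat\nabla h$. Thus $\Delta\varphi=\operatorname{tr}_\omega\omega_\varphi-n$ is bounded in $C^1(M)$. The Schauder estimate for $\Delta$ completes the proof. ∎

**Proof of Theorem A:** Choose $\rho$ positive. Let $I$ be the set of $t\in[0,1]$ for which (2.2) has a basic $C^{2,1/2}$ solution. Such solutions are smooth, because the equation is elliptic in the $z$-space. Taking $\varphi=0$ shows that $0\in I$. Proposition 2.4 and the Arzelà–Ascoli theorem show that $I$ is closed.

To see that $I$ is open, consider the $C^1$ map
$$\varphi\longmapsto\log(\omega_\varphi^n/\omega^n)-\varphi(x_0)$$
from basic $C^{2,1/2}$ functions with $\omega_\varphi>0$ to basic $C^{0,1/2}$ functions. Its derivative at a solution is $\chi\mapsto\Delta_\varphi\chi-\chi(x_0)$. Let $\bar f$ denote the mean of $f$ for the metric of $\mathcal S_{1,\varphi}$. The equation $\Delta_\varphi\chi-\chi(x_0)=f$ is equivalent to
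$$\Delta_\varphi\chi=f-\bar f,\qquad\chi(x_0)=-\bar f,$$
which has a unique basic solution by Lemma 1.2. The inverse function theorem therefore applies.

Hence $1\in I$, and (2.3) gives a smooth $\varphi$ with $\rho(\omega_\varphi)=\rho$. The transverse Ricci form of $\mathcal S_{a,\varphi}$ is $\rho(a\omega_\varphi)=\rho$. By compactness, $\rho>2a\omega_\varphi$ for all small $a>0$. For such $a$, (1.1) shows that $\mathcal S_{a,\varphi}$ has positive Ricci curvature. ∎

Positivity of $\rho$ was used only in the last paragraph, so the argument also proves the existence part of the Sasakian Calabi–Yau theorem.

**Remark 2.8:** Let $\mathcal S$ be obtained from the round sphere by multiplying the contact form by $n+1$. Then $\rho(\omega)=2\omega$, and (1.4) gives
$$\int_M\eta\wedge(\rho(\omega_\varphi)-2\omega_\varphi)\wedge\omega_\varphi^{n-1}=0.$$
By (1.1), no $\mathcal S_{1,\varphi}$ has positive Ricci curvature. So the factor $a$ is needed.

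## 3. Sasakian Structures on $k\#(S^2\times S^3)$

We use links from the family considered in [BGN]. Let $f(z_1,z_2)$ be a product of $k+1$ pairwise nonproportional linear forms, where $k\ge1$. Put
$$X_f=\{z_0z_3=f(z_1,z_2)\}\subset\mathbb C^4,\qquad X_f^*=X_f\setminus\{0\},\qquad L_f=X_f\cap S^7 .$$
Then $X_f^*$ is smooth, and $\mathbb C^*$ acts on it with weights $(1,1,1,k)$. Define $r$ by $r(\lambda\cdot z)=|\lambda|$ for $z\in L_f$.

The standard Sasakian structure of the link [BG2, Chapter 9] has Kähler cone $X_f^*$ with radius $r$. Its Reeb field generates the circle action, and $\omega=i\partial\bar\partial\log r$. Passing to $\mathcal S_{a,\varphi}$ amounts to replacing $r$ by $(re^\varphi)^a$ on the same complex cone.

**Lemma 3.1:** *The Sasakian structure on $L_f$ is positive.*

**Proof:** The residue form $dz_0\wedge dz_1\wedge dz_2/z_0$ extends to a nowhere vanishing holomorphic 3-form of weight 2 on $X_f^*$. Let $\sigma$ be its contraction with the holomorphic generator of the action. Then $\mu=r^{-4}\sigma\wedge\bar\sigma$ is a basic transverse volume form. On a local holomorphic transversal, $\sigma$ is holomorphic and nowhere zero. Hence
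$$\rho(\omega)=4\omega-i\partial\bar\partial\log(\omega^2/\mu),$$
and $4\omega$ represents $2\pi c_1(\mathcal F_\xi)$. ∎

**Lemma 3.2:** *The link $L_f$ has the diffeomorphism type of $k\#(S^2\times S^3)$.*

**Proof:** The link of an isolated hypersurface singularity in $\mathbb C^4$ is simply connected [Mil, Theorem 5.2]. It is spin because its normal bundle in $S^7$ is trivial. Closed simply connected spin 5-manifolds are classified up to diffeomorphism by $H_2(\,\cdot\,,\mathbb Z)$ [Sm]. So it suffices to show that $H_2(L_f,\mathbb Z)\cong\mathbb Z^k$.

The open set $U=\{z_0\ne0\}\subset X_f^*$ is isomorphic to $\mathbb C^*\times\mathbb C^2$. Thus $H^4_c(U)=0$ and $H^5_c(U)\cong\mathbb Z$. Its complement $D$ consists of $k+1$ punctured complex 2-planes meeting along the $z_3$-axis, so $H^4_c(D)\cong\mathbb Z^{k+1}$. By Poincaré duality, $H^j_c(X_f^*)\cong H_{6-j}(L_f)$. The exact sequence of compactly supported cohomology therefore reads
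$$0\longrightarrow H_2(L_f,\mathbb Z)\longrightarrow\mathbb Z^{k+1}\longrightarrow\mathbb Z\longrightarrow0,$$
which proves the claim. ∎

**Lemma 3.3:** *Let $k\ge2$. If structures $\mathcal S_{a,\varphi}$ on $L_f$ and $\mathcal S_{a',\varphi'}$ on $L_{f'}$ are isomorphic, then the zero sets of $f$ and $f'$ in $\mathbb P^1$ are projectively equivalent.*

**Proof:** The isomorphism extends to a biholomorphism $X_f^*\to X_{f'}^*$ matching the Reeb fields. Both circle actions are effective, so $a=a'$ and the map is equivariant. Both hypersurfaces are normal, so homogeneous holomorphic functions on the punctured cones are restrictions of polynomials. We obtain an isomorphism of the graded coordinate rings.

The defining equations have degree $k+1$, which exceeds every weight. The isomorphism therefore lifts to a graded automorphism $\Psi$ of $\mathbb C[z_0,\dots,z_3]$ with
$$\Psi(z_0z_3-f')=c\,(z_0z_3-f),\qquad c\ne0.$$
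Here $\Psi$ acts linearly on $z_0,z_1,z_2$, and $\Psi(z_3)=bz_3+p(z_0,z_1,z_2)$ with $b\ne0$. Comparing coefficients of $z_3$ gives $b\Psi(z_0)=cz_0$. Reducing modulo $z_0$ gives $f'\circ G=cf$ for some $G\in GL(2,\mathbb C)$. ∎

**Proof of Theorem B:** Existence follows from Theorem A and Lemmas 3.1 and 3.2. For $k\ge3$ take
$$f_\tau=z_1z_2(z_1-z_2)\prod_{j=1}^{k-2}(z_1-\tau_jz_2),$$
with the $\tau_j$ distinct and different from $0$ and $1$. These $\tau$ parametrize ordered $(k+1)$-tuples of distinct points of $\mathbb P^1$ up to projective equivalence. Two zero sets are equivalent exactly when their parameters lie in the same orbit of the symmetric group $S_{k+1}$. This finite group acts holomorphically, so a small ball about a generic parameter $\tau^0$ meets each orbit at most once.

Apply Theorem A at $\tau^0$, and extend the resulting $\varphi$ to a smooth circle-invariant function on $S^7$. The links vary smoothly with $\tau$, and the conditions $\omega_\varphi>0$ and $\mathrm{Ric}>0$ are open. So the same $a$ and $\varphi$ work for all $\tau$ in a smaller ball. By Lemma 3.3, this smooth family of real dimension $2(k-2)$ consists of pairwise inequivalent structures. ∎

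## Bibliography

[BG1] C. P. Boyer and K. Galicki, *Rational homology 5-spheres with positive Ricci curvature*, arXiv:math/0203048.

[BG2] C. P. Boyer and K. Galicki, *Sasakian Geometry*, Oxford Univ. Press, 2008.

[BGN] C. P. Boyer, K. Galicki and M. Nakamaye, *On positive Sasakian geometry*, Geom. Dedicata 101 (2003), 93–102; arXiv:math/0104126.

[Bl] Z. Błocki, *On uniform estimate in Calabi–Yau theorem*, Sci. China Ser. A 48 (2005), suppl., 244–247.

[Ca] E. Calabi, *Improper affine hyperspheres of convex type and a generalization of a theorem by K. Jörgens*, Michigan Math. J. 5 (1958), 105–126.

[CL] B. Chow and Y. Liao, *A geometric Kähler–Ricci flow proof of the Calabi–Yau theorem*, arXiv:2611.12800.

[ElK] A. El Kacimi-Alaoui, *Opérateurs transversalement elliptiques sur un feuilletage riemannien et applications*, Compositio Math. 73 (1990), 57–106.

[FZ] K. Feng and T. Zheng, *Transverse fully nonlinear equations on Sasakian manifolds and applications*, arXiv:1808.04120.

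[Gr] A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, Amer. Math. Soc., 2009.

[GSS] B. Guo, J. Song and J. Sturm, *An elementary proof of Kołodziej's $L^\infty$-estimate*, arXiv:2612.34180.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Ko] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998), 69–117.

[Lu] Y.-C. Lu, *Holomorphic mappings of complex manifolds*, J. Diff. Geom. 2 (1968), 299–312.

[Mar] V. Marchidanu, *An Aubin–Yau theorem for transversally Kähler foliations*, arXiv:2506.03987.

[Mil] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Stud. 61, Princeton Univ. Press, 1968.

[PSS] D. H. Phong, N. Sesum and J. Sturm, *Multiplier ideal sheaves and the Kähler–Ricci flow*, Comm. Anal. Geom. 15 (2007), 613–632.

[Sm] S. Smale, *On the structure of 5-manifolds*, Ann. of Math. 75 (1962), 38–46.

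[SY] J.-P. Sha and D.-G. Yang, *Positive Ricci curvature on the connected sums of $S^n\times S^m$*, J. Diff. Geom. 33 (1991), 127–137.

[TW] V. Tosatti and B. Weinkove, *Estimates for the complex Monge–Ampère equation on Hermitian and balanced manifolds*, Asian J. Math. 14 (2010), 19–40.

[We] B. Weinkove, *The Calabi–Yau equation on almost-Kähler four-manifolds*, J. Diff. Geom. 76 (2007), 317–349.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
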